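\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\HR}{\widetilde{H}}
\newcommand{\emp}{\varnothing}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Equivariant K-theory, one ray at a time]
{Equivariant K-theory of smooth toric varieties,\\ one ray at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Baggio's formula, which expresses the groups
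$\Tor_p^{RT}(K_0^T(X),\Z)$ of a smooth toric variety through the reduced
cohomology of its fan. The Laurent variables of $K_0^T(X)$ are exchanged for
exterior variables one at a time, and a single long exact sequence controls each
exchange. The isomorphism obtained is explicit, and the same argument applies to
higher K-groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note gives a short proof of the main theorem of Baggio's paper \cite{bag}.

Let $X=X(\Delta)$ be a smooth toric variety of dimension $n$, with torus $T$ and
representation ring $RT$. The groups $\Tor_p^{RT}(K_q^T(X),\Z)$ form the $E^2$
page of a spectral sequence of Merkurjev (\cite{mer}), which converges to the
ordinary K-theory of $X$. Let $S_\Delta$ be the simplicial complex of the fan.
Suppose that every maximal cone has dimension $n$, and that the link of every
nonempty face of $S_\Delta$ has no reduced homology below its dimension. Baggio's
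theorem (\cite[\S4]{bag}, here Theorem \ref{main}) says that, for $p>0$,
\[
\Tor^{RT}_p(K_0^T(X),\Z)\cong
\bigoplus_{i=p+1}^n\HR^{i-p-1}\Bigl(S_\Delta,\Z^{\binom ni}\Bigr).
\]

The original proof realizes $K_0^T(X)$ as the global sections of a sheaf on
$\Delta$ and shows that this sheaf is flabby. It then computes the cohomology of
sheaves supported at one cone, following Baclawski (\cite{bac}), and combines two
hypercohomology spectral sequences. The analogous question for graded face rings
over a field belongs to the theory of Reisner and Schenzel (\cite{rei},
\cite{sch}), which rests on local cohomology. Sheaves and spectral sequences are
applied to related questions in \cite{bag2} and \cite{ayz}. The most elementary
treatment of the graded case known to us, and the closest to this note, is that
of Adiprasito and Yashfe (\cite{ay}). They assemble the face rings of all the
stars into a \v Cech-type complex, compute its cohomology, and study the double
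complex obtained by tensoring it with a Koszul complex. The idea of comparing a
face ring with those of its stars is taken from there.

Our starting point is that both sides of the formula are cohomology groups of
complexes of the same kind: an algebra with one generator for each ray, subject
to the Stanley--Reisner relations, and with multiplication by an element of
degree one as differential. On the left these generators are Laurent variables.
On the right they are exterior variables. In Section 2 we let each ray carry a
variable of either kind. Changing the variable of a ray $v$ does not affect the
monomials supported outside the closed star of $v$, and this observation gives a
long exact sequence (Lemma \ref{exchange}). In Section 3 the theorem follows from
that sequence by induction, starting from the K\"unneth formula.

Thus there is no sheaf, \v Cech complex, spectral sequence or double complex to
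analyse, and neither local cohomology nor Reisner's theorem is used. The only
input beyond textbook homological algebra is the presentation of $K_*^T(X)$ by
Vezzosi and Vistoli. It holds for every regular fan, and serves only to say which
module is being studied.

\section{Preliminaries on fans, Koszul complexes and K-theory}

Tensor products without a subscript, and exterior algebras $\Lambda(\dots)$, are
taken over $\Z$. Exterior generators have degree one.

\subsection{Fans and their cochains}
We refer to \cite{ful} for toric varieties. Fix a field $k$ and a regular fan
$\Delta$ in $\R^n$, with respect to the lattice $N=\Z^n$. Let $M$ be the dual
lattice, and $X=X(\Delta)$ the associated smooth toric variety over $k$.

Let $V\subset\Z^n$ be the set of primitive generators $v=(v_1,\dots,v_n)$ of the
rays of $\Delta$. We fix a total order on $V$, and products of exterior
generators are taken in increasing order. We identify each cone with the set
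$\tau\subset V$ of its generators. These sets, including $\emp$, are the faces of
the simplicial complex $S_\Delta$. Regularity means that each face is part of a
basis of $N$. The \emph{link} of a face $\tau$ is
\[
\lk\tau=\{F\subset V\sm\tau\mid F\cup\tau\in S_\Delta\},
\]
so that $\lk\emp=S_\Delta$. Put $e_F=\prod_{v\in F}e_v$ and
\[
\CCC(\lk\tau)=\Lambda(e_v\mid v\in V\sm\tau)\big/(e_F\mid F\notin\lk\tau).
\]
The $e_F$ with $F\in\lk\tau$ form a basis, in which left multiplication by
$\sum e_v$ is the simplicial coboundary. This is the usual exterior algebra form
of the augmented cochain complex (see for instance \cite{aah}). For every abelian
group $G$ we have
\begin{equation}\label{cochains}
H^j(\CCC(\lk\tau)\otimes G)=\HR^{j-1}(\lk\tau,G).
\end{equation}

\subsection{Koszul complexes}
The ring $RT=\Z[M]=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$ acts on $\Z$ by
$t_i\mapsto1$. For an $RT$-module $P$, let $\KKK(P)$ be
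$P\otimes\Lambda(u_1,\dots,u_n)$, with left multiplication by
$\sum_i(t_i-1)u_i$ as differential. The $t_i-1$ form a regular sequence, so
$\KKK(RT)$ is a free resolution of $\Z$ ending in degree $n$. Hence
\begin{equation}\label{koszul}
H^{n-p}(\KKK(P))=\Tor_p^{RT}(P,\Z).
\end{equation}

For $\tau\in S_\Delta$ let $RT_\tau=\Z[x_v^{\pm1}\mid v\in\tau]$, with $t_i$
acting as $\prod_{v\in\tau}x_v^{v_i}$. By regularity, the map $M\to\Z^\tau$,
$m\mapsto(\langle m,v\rangle)_{v\in\tau}$, is onto. So $RT_\tau$ is the quotient
of $RT$ by the regular sequence of the $n-|\tau|$ elements $t^m-1$, where $m$
runs over a basis of the kernel of this map. The corresponding Koszul resolution
has zero differential after applying $-\otimes_{RT}\Z$. Therefore
\begin{equation}\label{orbit}
H^{n-i}(\KKK(RT_\tau))=\Tor_i^{RT}(RT_\tau,\Z)\cong\Z^{\binom{n-|\tau|}{i}}.
\end{equation}

\subsection{The presentation of $K_*^T(X)$}

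\begin{teo}[Vezzosi--Vistoli, {\cite[6.2 and 6.4]{vevi}}]\label{present}
For every regular fan $\Delta$ there is an isomorphism of $RT$-algebras
\[
K_0^T(X)\cong\Z[x_v^{\pm1}\mid v\in V]\Big/
\Bigl(\,\prod_{v\in F}(x_v-1)\Bigm|F\notin S_\Delta\Bigr),
\]
where $t_i$ acts on the right hand side as $\prod_{v\in V}x_v^{v_i}$. Moreover,
$K_q^T(X)\cong K_0^T(X)\otimes K_q(k)$ as $RT$-modules, for all $q\ge0$.
\end{teo}

The action of $t_i$ is read off from the embedding of $RT$-algebras
$K_0^T(X)\subset\prod_\sigma RT_\sigma$ given in \cite{vevi}, where $\sigma$ runs
over the maximal cones. The component of $x_v$ at $\sigma$ is $x_v$ if
$v\in\sigma$, and $1$ otherwise.

\section{Exchanging a Laurent variable for an exterior one}

\subsection{The complexes $A(\tau,W)$}
For $W\subset V$ consider the graded ring
\[
B_W=\Z[x_v^{\pm1}\mid v\in W]\otimes
\Lambda\bigl(e_v\ (v\in V\sm W),\ u_1,\dots,u_n\bigr),\qquad \deg x_v=0,
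\]
and its element of degree one
\[
\xi_W=\sum_{v\in V\sm W}e_v+\sum_{i=1}^n\Bigl(\prod_{v\in W}x_v^{v_i}-1\Bigr)u_i .
\]
In $B_W$ we write $z_v=x_v-1$ if $v\in W$, and $z_v=e_v$ if $v\notin W$. For
$F\subset V$ we put $z_F=\prod_{v\in F}z_v$.

\begin{defin}
For arbitrary subsets $\tau$ and $W$ of $V$, let
\[
A(\tau,W)=B_W\big/(z_F\mid F\subset V,\ F\cup\tau\notin S_\Delta).
\]
Since $\xi_W^2=0$, left multiplication by $\xi_W$ is a differential $d$ on
$A(\tau,W)$. We denote its cohomology groups by $H^j(\tau,W)$.
\end{defin}

Rings of this type occur as generalized Stanley--Reisner rings in the theory of
polyhedral products (\cite{bbcg}). We need only two elementary properties of them.

\smallskip
(a) \emph{The relations $z_F$ with $F\cap\tau=\emp$ generate all the others.}
Indeed $z_F$ is a multiple of $z_{F\sm\tau}$. If $\tau\notin S_\Delta$, then
$z_\emp=1$ is a relation and $A(\tau,W)=0$.

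\smallskip
(b) Call \emph{monomial with support $F$} any product
\[
\prod_{v\in F\cap W}(x_v^{a_v}-1)\prod_{v\in F\sm W}e_v\,\prod_{i\in I}u_i,
\qquad a_v\in\Z\sm\{0\},\quad I\subset\{1,\dots,n\}.
\]
\emph{The monomials whose support $F$ satisfies $F\cup\tau\in S_\Delta$ form a
$\Z$-basis of $A(\tau,W)$.} Indeed the elements $x^a-1$ with $a\ne0$ are a basis
of the ideal $(x-1)$, and together with $1$ they are a basis of $\Z[x^{\pm1}]$.
So the monomials are a basis of $B_W$, and the ideal $(z_F)$ is spanned by those
whose support contains $F$.

\subsection{The exact sequence}
We write $\tau\cup v$ and $W\sm v$ for $\tau\cup\{v\}$ and $W\sm\{v\}$.

\begin{lemma}\label{exchange}
Let $v\in W\sm\tau$ and $W'=W\sm v$. There is a long exact sequence
\[
\cdots\to H^{j-1}(\tau\cup v,W)\to H^j(\tau,W')\to H^j(\tau,W)
\to H^j(\tau\cup v,W)\to\cdots
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the element obtained from $\xi_W$ by setting $x_v=1$. Then
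\[
\xi_{W'}=\zeta+e_v,\qquad \xi_W=\zeta+\eta,
\]
where $\eta$ has degree one and is a multiple of $x_v-1$. Let
$\varphi\colon B_{W'}\to B_W$ be the ring homomorphism that sends $e_v$ to $\eta$
and fixes the other generators. It sends $\xi_{W'}$ to $\xi_W$, and each $z_F$ to
a multiple of $z_F$. So it induces a commutative diagram of complexes with exact
rows
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
0\ar[r]&J'\ar[r]\ar[d]&A(\tau,W')\ar[r]\ar[d]^{\varphi}
 &A(\tau\cup v,W')\ar[r]\ar[d]&0\\
0\ar[r]&J\ar[r]&A(\tau,W)\ar[r]&A(\tau\cup v,W)\ar[r]&0
}}
\end{equation}
in which $J'$ and $J$ are the kernels of the quotient maps.

\emph{The map $J'\to J$ is an isomorphism.} By (b), each kernel has as a basis
the monomials whose support $F$ satisfies $F\cup\tau\in S_\Delta$ and
$F\cup\tau\cup v\notin S_\Delta$. Such an $F$ does not contain $v$, so these
monomials involve neither $e_v$ nor $x_v$. They are therefore the same in both
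rows, and $\varphi$ fixes them.

\emph{The complex $A(\tau\cup v,W')$ is contractible.} By (a), its relations are
generated by elements not involving $e_v$. Hence each of its elements is uniquely
of the form $a+e_vb$, with $a$ and $b$ in the subring generated by the other
generators. Setting $h(a+e_vb)=b$, we find
\[
(hd+dh)(a+e_vb)=(a-\zeta b)+(\zeta b+e_vb)=a+e_vb.
\]

It follows that $H^j(J)\cong H^j(J')\cong H^j(\tau,W')$. The long exact sequence
of the lower row of \eqref{diagram} is then the one in the statement.
\end{proof}

\section{Computing the $E^2$ terms of Merkurjev's spectral sequence}

\subsection{The formula for $K_0^T(X)$}

\begin{teo}[Baggio]\label{main}
Let $\Delta$ be a regular fan in $\R^n$ whose maximal cones all have dimension
$n$, and let $X=X(\Delta)$. Suppose that
\begin{equation}\label{links}
\HR_j(\lk\tau,\Z)=0\qquad
\text{for all nonempty $\tau\in S_\Delta$ and all $j<\dim(\lk\tau)$.}
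\end{equation}
Then, for every $p>0$,
\[
\Tor^{RT}_p(K_0^T(X),\Z)\cong
\bigoplus_{i=p+1}^n\HR^{i-p-1}\Bigl(S_\Delta,\Z^{\binom ni}\Bigr).
\]
\end{teo}

\begin{proof}
\emph{Step 1: the case $W=\tau$.} Let $\tau\in S_\Delta$. By (a), the relations
of $A(\tau,\tau)$ are generated by the $e_F$ with $F\subset V\sm\tau$ and
$F\notin\lk\tau$. So, as complexes,
\[
A(\tau,\tau)=\CCC(\lk\tau)\otimes\KKK(RT_\tau).
\]
The second factor is a complex of free abelian groups, and by \eqref{orbit} its
cohomology is free. It is therefore homotopy equivalent to its cohomology, taken
with zero differential. Now \eqref{cochains} and \eqref{orbit} give, for every $p$,
\begin{equation}\label{kunneth}
H^{n-p}(\tau,\tau)\cong
\bigoplus_{i=0}^{n-|\tau|}\HR^{i-p-1}\Bigl(\lk\tau,\Z^{\binom{n-|\tau|}{i}}\Bigr).
\end{equation}

\emph{Step 2: if $\emp\ne\tau\subset W$, then $H^j(\tau,W)=0$ for all $j<n$.}
We use induction on $|W\sm\tau|$. We may assume $\tau\in S_\Delta$, since
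otherwise the complex is zero.

Suppose $W=\tau$. As all maximal cones have dimension $n$, we have
$\dim(\lk\tau)=n-|\tau|-1$. For $p>0$, every degree $i-p-1$ in \eqref{kunneth} is
smaller than this. So all the summands vanish, by \eqref{links} and the Universal
Coefficient Theorem.

If $W\ne\tau$, choose $v\in W\sm\tau$. In the exact sequence
\[
H^j(\tau,W\sm v)\to H^j(\tau,W)\to H^j(\tau\cup v,W)
\]
of Lemma \ref{exchange}, both outer terms vanish by induction.

\emph{Step 3: the case $\tau=\emp$.} For $v\in W$, Lemma \ref{exchange} gives the
exact sequence
\begin{equation}\label{last}
H^{j-1}(\{v\},W)\to H^j(\emp,W\sm v)\to H^j(\emp,W)\to H^j(\{v\},W).
\end{equation}
For $j<n$ the outer terms vanish by Step 2. Adding the elements of $V$ one at a
time, we obtain
\[
H^{n-p}(\emp,\emp)\cong H^{n-p}(\emp,V)\qquad\text{for all $p>0$.}
\]
By Theorem \ref{present}, $A(\emp,V)=\KKK(K_0^T(X))$. So by \eqref{koszul} the
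group on the right is $\Tor_p^{RT}(K_0^T(X),\Z)$. The group on the left is given
by \eqref{kunneth} with $\tau=\emp$. There the summands with $i<p$ are trivially
zero. A summand with $i=p$ occurs only if $n\geq1$, and then $S_\Delta$ has a
vertex, so its $\HR^{-1}$ is zero too. The remaining summands are those of the
statement.
\end{proof}

\begin{oss}\label{explicit}
The middle arrow of \eqref{last} is induced by $\varphi$. If we add the elements
of $V$ in increasing order, the isomorphism of the theorem is therefore induced
by the ring homomorphism
\[
\Phi\colon\CCC(S_\Delta)\otimes\Lambda(u_1,\dots,u_n)\to\KKK(K_0^T(X)),
\]
\[
\Phi(u_i)=u_i,\qquad
\Phi(e_v)=\sum_{i=1}^n(x_v^{v_i}-1)\Bigl(\prod_{w<v}x_w^{w_i}\Bigr)u_i .
\]
The first term of \eqref{last} vanishes for $j=n$ as well. So for $p=0$ the map
$\Phi$ still induces an injection
\[
\bigoplus_{i=1}^n\HR^{i-1}\Bigl(S_\Delta,\Z^{\binom ni}\Bigr)
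\hookrightarrow K_0^T(X)\otimes_{RT}\Z .
\]
For graded face rings over a field, the corresponding subspace appears in the
socle theorem of Novik and Swartz (\cite[Theorem 2.2]{ns}).
\end{oss}

\begin{example}
Let $\Delta$ consist of the first and third quadrants of $\R^2$ and their faces,
and let $a=(1,0)$ and $b=(0,1)$ be the first two elements of $V$. Then $S_\Delta$
is a pair of disjoint edges, and $e_a+e_b$ generates $\HR^0(S_\Delta,\Z)$. Hence
$\Tor_1^{RT}(K_0^T(X),\Z)$ is infinite cyclic, generated by the class of
$(x_a-1)u_1+(x_b-1)u_2$.
\end{example}

\subsection{Higher K-groups}

\begin{cor}\label{higher}
Under the hypotheses of Theorem \ref{main}, for all $p>0$ and $q\ge0$,
\[
\Tor^{RT}_p(K_q^T(X),\Z)\cong
\bigoplus_{i=p+1}^n\HR^{i-p-1}\Bigl(S_\Delta,K_q(k)^{\binom ni}\Bigr).
\]
In particular, all these groups vanish if in addition $\HR_j(S_\Delta,\Z)=0$ for
$j<n-1$.
\end{cor}

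\begin{proof}
Tensor every complex $A(\tau,W)$ with $G=K_q(k)$. The rows of \eqref{diagram}
consist of free abelian groups, so they stay exact. Isomorphisms and homotopy
equivalences are preserved as well. Hence Lemma \ref{exchange} and the three
steps above hold with coefficients in $G$. Finally,
$A(\emp,V)\otimes G=\KKK(K_q^T(X))$ by Theorem \ref{present}. The last assertion
follows from the Universal Coefficient Theorem, because $i-p-1\le n-2$.
\end{proof}

\begin{oss}
In the 2004 preprint of \cite{bag}, the terms with $p=1$ and $q>0$ are derived
from the assertion that $K_0^T(X)\otimes_{RT}\Z$ is torsion free. We have not
used this, and it can fail. The six-vertex real projective plane is a subcomplex
of the boundary of the $5$-simplex, which is the complex of the fan of
$\mathbb{P}^5$. Subdivide this fan barycentrically twice, which keeps it regular.
Let $S_\Delta$ consist of the simplices that meet the projective plane, together
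with their faces. This regular neighbourhood is a combinatorial $4$-manifold with
boundary, so the hypotheses of Theorem \ref{main} hold, and
$\HR^2(S_\Delta,\Z)=\Z/2$. By Remark \ref{explicit},
$K_0^T(X)\otimes_{RT}\Z$ contains $(\Z/2)^{10}$.
\end{oss}

\end{document}
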